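\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\net}{\operatorname{net}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\OPT}{\operatorname{OPT}}

\title{Maximum Length-Constrained Flows:\\ A Short Deterministic Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $h$-length flow uses only paths of length at most $h$. Haeupler, Hershkowitz and Saranurak showed how to compute a $(1-\eps)$-approximate $h$-length flow, together with a dual certificate, as a scaled sum of few integral flows. Their algorithms take $\poly(h,\frac1\eps,\log n)$ parallel and randomized CONGEST time, and a further factor of $2^{O(\sqrt{\log n})}$ in deterministic CONGEST.

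We give a short, self-contained proof of their theorem. One deterministic algorithm covers all three settings. It prices each arc by the length of a queue, and it rounds flows by repeated halving with derandomized coin flips. It needs no graph decompositions, cycle covers or independent set algorithms. The running time is $\tO(h^{15}/\eps^5)$ in both models, so the factor $2^{O(\sqrt{\log n})}$ also disappears.
\end{abstract}

\section{Introduction}

A route through a network is of little use if it is congested or if it is too long. The following problem accounts for both concerns.
\begin{quote}
\textbf{Maximum Length-Constrained Flow}: Given a digraph with arc capacities and lengths, a bound $h$ and disjoint vertex sets $S$ and $T$, send as much flow as the capacities allow along $S$-$T$ paths of length at most $h$.
\end{quote}
The length bound destroys integrality: the fractional optimum can exceed the integral one by a factor of $\Omega(h)$ \cite{GKRSY,Baier}. Awerbuch, Khandekar and Rao \cite{AKR} approximate the fractional problem distributedly, and Altmanov\'a, Kolman and Voborn\'ik \cite{AKV} do so sequentially. Haeupler, Hershkowitz and Saranurak \cite{HHS} gave parallel and distributed algorithms whose output is also nearly integral: for constant $\eps$ it is a scaled sum of $\tO(h)$ integral flows. From this they derived algorithms for disjoint paths, $b$-matching and cutmatches.

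Their proof has many layers. It expands the graph by both length and weight, and computes blocking flows there by separate randomized and deterministic methods. The deterministic method rounds along near Eulerian partitions, which are built from cycle covers, neighborhood covers and low diameter decompositions. An independent set algorithm then repairs the capacities. Later work calls the resulting ``path blockers'' as a subroutine \cite{HLS,HHT}, or generalizes them to fractional multi-commodity flows in parallel \cite{HJLSW}. We know of no other proof of the full theorem, and so we ask:
\begin{quote}\centering
\emph{How much of this machinery does the theorem need?}
\end{quote}

\subsection{Our Contributions}

We prove the main theorem of \cite{HHS} from scratch, in Sections~\ref{sec:prelim}--\ref{sec:queue}. The only outside facts we use are parallel sorting and prefix sums, and Chebyshev's bound on the $j$th prime.

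\paragraph{One Algorithm.} The same deterministic algorithm runs in parallel and in CONGEST. Its one rounding step maintains flow conservation and capacities together. This replaces the randomized blocking flow algorithm, the near Eulerian partitions with all their ingredients, and the capacity repair by independent sets.

\paragraph{Stronger Bounds.} The running times, the support size and the number of integral flows all improve. The deterministic CONGEST time no longer depends on cycle covers. We also use $O(\log n)$-bit messages throughout, whereas \cite{HHS} let the bandwidth of an arc grow with its capacity.

\section{Notation and Conventions}

\paragraph{Digraph Notation.} The input is a simple digraph $D=(V,A)$ with $n$ vertices, none isolated, and $m$ arcs. As in \cite{HHS}, the lengths $\ell_a\ge1$ and capacities $U_a\ge 0$ are integers bounded by $\poly(n)$. The sets $S,T\subseteq V$ are disjoint. An \emph{$h$-length path} is a simple $S$-$T$ path of length at most $h$; it has at most $h$ arcs. For numbers $c_a$ on the arcs we write $c(P)=\sum_{a\in P}c_a$.

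Simple paths have length $\poly(n)$, so we may take $h$ to be an integer bounded by $\poly(n)$. We fix a globally known integer $\nu=\poly(n)$ with $\nu\ge\max\{2,n,m,h,\max_a U_a\}$. The notation $\tO$ hides powers of $\log(n/\eps)$.

\paragraph{Parallel and Distributed Models.} A \emph{word} has $O(\log n)$ bits. In CONGEST \cite{Peleg}, each vertex sends one word per round to each neighbor in the undirected graph underlying $D$. The parallel model is the EREW PRAM with $m$ processors. It can sort $bm$ words, or compute their prefix sums or minima within given segments, in time $\tO(b)$; this also lets it simulate concurrent reads \cite{KR}. A time bound that names no model holds deterministically in both.

\section{Length-Constrained Flows, Moving Cuts and Main Result}

\begin{definition}[$h$-Length Flow]
An $h$-length flow gives each $h$-length path $P$ a value $f_P\ge0$ so that $f(a):=\sum_{P\ni a}f_P\le U_a$ for every arc $a$. Its value is $\val(f)=\sum_P f_P$. It is integral if every $f_P$ is an integer.
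\end{definition}

\begin{definition}[$h$-Length Moving Cut]
An $h$-length moving cut gives each arc a weight $w_a\ge0$ so that $w(P)\ge1$ for every $h$-length path $P$.
\end{definition}

Weak duality gives $\val(f)\le\sum_aU_aw_a$. The pair $(f,w)$ is \emph{$(1\pm\eps)$-approximate} if $\val(f)\ge(1-\eps)\sum_aU_aw_a$. In parallel, we output a flow as a list of paths with values. In CONGEST we follow \cite{HHS}: the endpoints of each arc $a$ learn $w_a$ and, for every $i\le h$, the total flow on paths whose suffix starting with $a$ has length exactly $i$.

\begin{theorem}\label{thm:main}
Given $D$, $U$, $\ell$, $S$, $T$, $h\ge1$ and $\eps\in(0,1)$, one can compute a $(1\pm\eps)$-approximate pair of an $h$-length flow $f$ and a moving cut $w$ in:
\begin{enumerate}
\item Deterministic parallel time $\tO(h^{15}/\eps^5)$ with $m$ processors, where $f$ uses $\tO(h^3m/\eps^5)$ paths;
\item Deterministic CONGEST time $\tO(h^{15}/\eps^5)$.
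\end{enumerate}
Moreover, $f=\eta\sum_{j=1}^kf_j$ with $\eta=\Theta(\eps^2/\log 2h)$ and $k=O(h\log(2h)/\eps^2)$, where the $f_j$ are integral $h$-length flows that are stored separately.
\end{theorem}

This implies every part of the main theorem of \cite{HHS}, as the table shows. The spare powers of $1/\eps$ absorb our factors of $\log(1/\eps)$. The parameter $\rho_{CC}$ measures the quality of distributed cycle covers, and \cite{HHS} bound it by $2^{O(\sqrt{\log n})}$.
\begin{center}
\begin{tabular}{lll}
\toprule
 & \cite{HHS} & Theorem~\ref{thm:main}\\
\midrule
Deterministic parallel time & $\tO(h^{17}/\eps^9)$ & $\tO(h^{15}/\eps^5)$\\
Randomized CONGEST time & $\tO(h^{17}/\eps^9)$ & $\tO(h^{15}/\eps^5)$\\
Deterministic CONGEST time & $\tO(h^{17}/\eps^9+h^{16}\rho_{CC}^{10}/\eps^7)$ & $\tO(h^{15}/\eps^5)$\\
Support size in parallel & $\tO(h^{10}m/\eps^7)$ & $\tO(h^3m/\eps^5)$\\
Number $k$ of integral flows & $\tO(h/\eps^4)$ & $O(h\log(2h)/\eps^2)$\\
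Scaling factor $\eta$ & $\tilde\Theta(\eps^2)$ & $\Theta(\eps^2/\log 2h)$\\
\bottomrule
\end{tabular}
\end{center}

\section{Technical Highlights and Overview of Approach}

We keep the outermost plan of \cite{HHS}: repeatedly block all cheap paths with an integral flow, and make the arcs it uses more expensive. Three ideas shorten the proof.

\begin{enumerate}
\item \textbf{Queues:} Flow sent over an arc joins a queue, which drains at the arc's capacity. The arc's cost is a small integer that grows exponentially with the queue. Queues stay short, which makes the flow feasible. The time-averaged costs give the moving cut, and a charging argument bounds its size.

This is a form of multiplicative weights \cite{GK,Fleischer}. Queues as prices come from network control \cite{AL,Neely}, the shape of our cost function from online packing \cite{BN}, and averaged duals appear in \cite{Young}.

\item \textbf{Exactly Cheapest Paths:} Since costs are small integers, we can block paths one cost value at a time, as Dinitz does \cite{Dinitz}. Expanding the graph by length alone then suffices, and all routes are automatically simple.

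\item \textbf{Halving by Coin Flips:} To round a flow we halve it $O(\log n)$ times. Edges with much flow are halved arithmetically. The remaining units are joined into short directed \emph{chains}, and a fair coin decides whether each chain stays. Conservation fails only at nodes with much flow, where the errors mostly cancel. Each chain interacts with only $\poly(h,\log n)$ others, so the coins are easy to fix deterministically.

Rounding bit by bit goes back to \cite{Cohen,HKP,Fischer}. Our potential is a value minus a quadratic penalty, with a slowly changing coefficient. We take this form, and the local use of conditional expectations, from Faour, Ghaffari, Grunau, Kuhn and Rozho\v{n} \cite{FGGKR}, who build on \cite{GhK}. Our schedule is a version of Linial's coloring \cite{Linial}. To our knowledge the chains are new. They let this method handle exponentially many implicit paths.
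\end{enumerate}

The flow that we round comes from the standard doubling algorithm for fractional matching (see \cite{Fischer}), implemented with path counts as in \cite{Cohen}. Trimming (Lemma~\ref{lem:trim}), and the repetition and path decomposition in Theorem~\ref{thm:blocker}, follow \cite{HHS}; we include their short proofs.

\section{Preliminaries}\label{sec:prelim}

Through Section~\ref{sec:blocker} we fix integer capacities $0\le u_a\le U_a$, positive integer costs $c_a\le\poly(n/\eps)$, and a positive integer $d\le\poly(n/\eps)$ such that \emph{no $h$-length path costs less than $d$}. An $h$-length path is \emph{cheap} if it costs exactly $d$.

\subsection{Cheapest-Path DAG}

For $v\in V$ and $0\le i\le h$, let $\varphi(v,i)$ be the least cost of a walk of length exactly $i$ from $v$ to $T$, or $\infty$ if there is none. The DAG $H$ has a \emph{node} $(v,i)$ of \emph{height} $i$ for each such pair. For each arc $a=(v,v')$ with $u_a\ge1$, it has an \emph{edge} from $(v,i)$ to $(v',i-\ell_a)$ whenever
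\[
\varphi(v,i)=c_a+\varphi(v',i-\ell_a)\le d .
\]
We call this edge a \emph{copy} of $a$. Each arc has at most $h$ copies. The \emph{sources} are the nodes $(s,i)$ with $s\in S$ and $\varphi(s,i)=d$. The \emph{sinks} are the nodes $(t,0)$ with $t\in T$. All other nodes are \emph{inner}. No edge enters a source or leaves a sink.

\begin{lemma}\label{lem:dag}
The source-sink paths of $H$ correspond bijectively to the cheap paths whose arcs all have $u_a\ge1$.
\end{lemma}
\begin{proof}
Removing a cycle from a walk lowers its length and its cost. So every $S$-$T$ walk of length at most $h$ costs at least $d$, and is simple if it costs exactly $d$. The costs along a source-sink path telescope to $d$, so it projects to a cheap path. Conversely, each suffix of a cheap path is a cheapest walk of its length to $T$, since otherwise an exchange would give a walk of cost below $d$. Hence the path lifts to $H$, with the remaining lengths as heights.
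\end{proof}

For a nonnegative vector $x$ on the edges of $H$, let $\val(x)$ be its total on edges leaving sources, and $x(a)$ its total on the copies of $a$. We call $x$ a \emph{flow} if inflow equals outflow at every inner node $v$, and we write $x(v)$ for this amount. A flow is \emph{feasible} if $x(a)\le u_a$ for all $a$. Let $\OPT(u)$ be the largest value of a feasible flow. It is at least $1$ if $H$ has a source-sink path, and $0$ otherwise.

Since $H$ is acyclic, a flow decomposes into source-sink paths, integrally if it is integral. Therefore every flow satisfies
\begin{equation}\label{eq:sums}
\sum_a x(a)\le h\val(x)\qquad\text{and}\qquad\sum_{v\text{ inner}}x(v)\le h\val(x).
\end{equation}
Also, a directed path in the support of a flow extends to a source-sink path. By Lemma~\ref{lem:dag}, it contains at most one copy of each arc.

\subsection{Sweeps and Trimming}

A \emph{sweep} visits the heights in upward or downward order. The nodes of the current height sort the data they have received, or take its prefix sums or minima, and pass the results along their edges. In CONGEST each vertex simulates its own nodes. Each arc has at most one copy entering and one copy leaving any height. So a sweep with $b$ words per edge takes time $\tO(hb)$ in both models. One upward sweep over all potential edges computes $\varphi$, and hence $H$.

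For a nonnegative vector $x$, the \emph{excess} of an inner node is $\max\{0,\text{inflow}-\text{outflow}\}$. Let $\ex(x)$ be the total excess, and let $\net(x)=\val(x)-\ex(x)$.

\begin{lemma}[Trimming]\label{lem:trim}
Lowering an entry of $x$ by $t$ lowers $\net(x)$ by at most $t$. If $x$ is integral with entries at most $\poly(n)$, then in time $\tO(h)$ one can compute an integral flow $x'\le x$ with $\val(x')\ge\net(x)$.
\end{lemma}
\begin{proof}
At the tail of the lowered edge, either the value falls by $t$ or the excess rises by at most $t$. At its head the excess does not rise. This proves the first claim.

For the second, sweep upward and remove each node's excess by lowering its incoming edges. The loss at the tails is offset by the excess removed, so $\net$ does not fall. Afterwards no excess remains, so the value is at least the original $\net(x)$. Now sweep downward, and lower the outgoing edges of each inner node until its outflow equals its inflow. This creates no excess and does not touch the edges leaving sources.
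\end{proof}

\section{Fractional Flows via Path Counts}

We first find a fractional flow of large value.

\begin{lemma}\label{lem:frac}
In time $\tO(h^4)$ one can compute a feasible flow $y$ on $H$ with $\val(y)\ge\OPT(u)/(2h)$, whose entries are fractions of $O(h)$ words.
\end{lemma}
\begin{proof}
There are at most $M=\nu^{h+1}$ source-sink paths. Give each the value $1/M$, which is feasible. Call an arc \emph{tight} if $y(a)>u_a/2$. Repeat the following step $\lceil\log_2(M\nu)\rceil+1$ times: double the value of every path that has no tight arc.

A step leaves the load of each tight arc unchanged and at most doubles the other loads. So $y$ stays feasible, and tight arcs stay tight. A path with no tight arc at the end was doubled in every step, so its value exceeds $\nu$, which is impossible. Thus every path has a tight arc, and by \eqref{eq:sums},
\[
\OPT(u)\le\sum_{a\text{ tight}}u_a\le2\sum_ay(a)\le2h\val(y).
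\]

We store only the edge values. A path doubled in step $i=0,1,\dots$ was doubled in all earlier steps, so it gains $2^i/M$. It therefore suffices to count, for each edge, the source-sink paths through it in $H$ with the copies of tight arcs deleted. This is the number of paths from the sources to its tail times the number from its head to the sinks. Two sweeps compute these counts, and the initial values are found in the same way. The counts have $O(h)$ words, so a step takes time $\tO(h^3)$, including the at most $hm$ multiplications. There are $\tO(h)$ steps.
\end{proof}

\section{Deterministic Rounding of Flows}\label{sec:round}

The goal of this section is the following lemma.

\begin{lemma}\label{lem:round}
In time $\tO(h^{11})$ one can compute an integral feasible flow on $H$ of value at least $\OPT(u)/(64h^2)$.
\end{lemma}

Set $r=\lceil\log_2(32\nu^4)\rceil$, $\sigma=4hr$ and $q=\sigma^2=\tO(h^2)$. For a nonnegative integral vector $x$ and $0\le i\le r$, define
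\[
C(x)=\sum_{a:\,u_a\ge1}\frac{x(a)(x(a)-1)}{u_a},\qquad
\alpha_i=1-\frac{i}{2r},\qquad
\Psi_i(x)=\frac{\alpha_i\val(x)}{2^i}-\frac{C(x)}{4^i}.
\]
The potential $\Psi_i$ reads $x$ in units of $2^{-i}$. It rewards value and penalizes pairs of units that share an arc. We will pass from $i=r$ to $i=0$ without lowering it.

\subsection{Halving a Flow with Random Signs}

Fix $1\le i\le r$ and an integral flow $x$ with entries at most $\poly(n)$. On each edge $e$ place $z_e$ \emph{strands}, where
\[
z_e=\begin{cases}x_e&\text{if }x_e\le q,\\ x_e\bmod 2&\text{otherwise.}\end{cases}
\]
At each inner node, pair up as many incoming strands with outgoing strands as possible. This joins the strands into \emph{chains}, each a directed path in the support of $x$.

The strands left unpaired at an inner node $v$ are all incoming or all outgoing. There are at most $x(v)$ of them, and none if $x(v)\le q$. Split them into as few \emph{groups} of size at most $q$ as possible. Node $v$ then has at most $2x(v)/q$ groups. The strands of a group belong to distinct chains, and we identify the group with these chains.

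Given a sign $s_\gamma\in\{-1,1\}$ for each chain $\gamma$, define
\[
x^s_e=\frac12\Big(x_e+\sum_{\gamma\ni e}s_\gamma\Big),\qquad
t_G=\sum_{\gamma\in G}s_\gamma,\qquad
Y(s)=\frac14\sum_{\text{groups }G}\Big(\frac{t_G^2}{\sigma}+\sigma\Big),
\]
and
\[
F(s)=\frac{\alpha_{i-1}\val(x^s)-Y(s)}{2^{i-1}}-\frac{C(x^s)}{4^{i-1}}.
\]
Since $z_e\le x_e$ and $z_e\equiv x_e\pmod 2$, the vector $x^s$ is integral and $0\le x^s\le x$.

\begin{lemma}\label{lem:halve}
For every $s$, trimming $x^s$ gives an integral flow $x'\le x$ with $\Psi_{i-1}(x')\ge F(s)$. For independent uniform signs, $\E[F(s)]\ge\Psi_i(x)$.
\end{lemma}
\begin{proof}
Paired strands have the same sign. So the inflow minus the outflow of $x^s$ at an inner node is $\pm\frac12\sum_Gt_G$, summed over the groups of that node. As $2|t|\le t^2/\sigma+\sigma$, we get $\ex(x^s)\le Y(s)$. Lemma~\ref{lem:trim} then gives $\val(x')\ge\val(x^s)-Y(s)$, and $x'\le x^s$ gives $C(x')\le C(x^s)$. The first claim follows because $0\le\alpha_{i-1}\le1$.

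For the second claim we consider the three parts of $F$.
\begin{itemize}
\item \textbf{Value:} $\E[\val(x^s)]=\val(x)/2$.
\item \textbf{Excess:} $\E[t_G^2]=|G|\le\sigma^2$, so each group contributes at most $\sigma/2$ to $\E[Y]$. By \eqref{eq:sums} there are at most $2h\val(x)/q$ groups. Hence $\E[Y]\le h\val(x)/\sigma=\val(x)/(4r)$.
\item \textbf{Pairs:} The strands on the copies of an arc $a$ belong to distinct chains, and there are at most $x(a)$ of them. So $x^s(a)$ has mean $x(a)/2$ and variance at most $x(a)/4$, and
\[
\E\big[x^s(a)(x^s(a)-1)\big]\le\frac{x(a)^2}{4}+\frac{x(a)}4-\frac{x(a)}2=\frac{x(a)(x(a)-1)}{4}.
\]
Hence $\E[C(x^s)]\le C(x)/4$.
\end{itemize}
Together these give $\E[F]\ge(\alpha_{i-1}-\frac1{2r})\val(x)/2^i-C(x)/4^i=\Psi_i(x)$.
\end{proof}

\subsection{Choosing the Signs Deterministically}

\begin{lemma}\label{lem:signs}
In time $\tO(h^{11})$ one can compute signs $s$ with $F(s)\ge\E[F]$.
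\end{lemma}
\begin{proof}
Write $F$ as a sum of \emph{terms}: one for each arc, collecting the contribution of its copies to $\val$ and $C$, and one for each group. Each term is a polynomial of degree at most two in the signs of at most $hq$ chains. Each chain occurs in at most $h+2$ terms. So a chain shares a term with at most $\Delta=(h+2)hq=\tO(h^4)$ others, which we call its \emph{neighbors}.

Replace every $s_\gamma^2$ by $1$. This does not change $F$ on sign vectors, and makes it multilinear with $F(0)=\E[F]$. Start from $s=0$. To \emph{set} a chain $\gamma$, hold the other variables at their current values, so that $F$ is affine in $s_\gamma$. Then let $s_\gamma=1$ if its coefficient is nonnegative, and $s_\gamma=-1$ otherwise. This does not lower $F$. Chains that are not neighbors do not affect each other's coefficients, so they can be set simultaneously.

\smallskip\noindent\textbf{Schedule.}
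Name each chain by its first edge and the index of its strand there. The names are distinct integers of $\beta=O(\log n)$ bits. We run one \emph{slot} for each prime $\pi$ among the first $\Delta\beta+1$ primes and each residue modulo $\pi$. The slot \emph{calls} the chains whose names have that residue. A called chain that is still unset is set, provided none of its neighbors is called.

The differences between a chain's name and those of its neighbors have at most $\Delta\beta$ prime factors in total. So one of our primes divides none of these differences, and the chain is set in a slot of that prime, if not before. The $j$th prime is $O(j\log j)$ \cite{HW}, so there are $\tO(\Delta^2)=\tO(h^8)$ slots.

\smallskip\noindent\textbf{Implementation.}
Nodes pair and group their strands by rank. One downward sweep with $O(q)$ words per edge tells each strand the name of its chain. The term of an arc is kept at the arc's tail, and the term of a group at its node.

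In a slot, each term counts its called chains. If there is exactly one, it computes its contribution to that chain's coefficient, a fraction of $O(1)$ words. This needs no communication in CONGEST, and takes parallel time $\tO(hq)$ because there are at most $hqm$ strands. In a downward sweep, each called unset chain adds up the contributions of its terms, and gives up if it meets a term with another called chain. Each edge thus carries at most one partial sum, a fraction of $O(h)$ words. An upward sweep announces the chosen signs. A slot takes time $\tO(hq+h^2)=\tO(h^3)$.
\end{proof}

\subsection{Flow Rounding Algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
The algorithm has three steps.
\begin{enumerate}
\item Compute $y$ by Lemma~\ref{lem:frac}. Round each entry of $2^ry/(4h)$ down, and trim the result to an integral flow $x$.
\item For $i=r,\dots,1$, replace $x$ by the flow $x'$ of Lemma~\ref{lem:halve}, using the signs of Lemma~\ref{lem:signs}.
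\item Lower the copies of each arc with $x(a)>u_a$ until $x(a)=u_a$, and trim again.
\end{enumerate}
This takes time $\tO(h^{11})$ and returns an integral feasible flow. To bound its value we may assume $\OPT(u)\ge1$. Put $\mu=\val(y)/(4h)$, so that $\mu\ge\OPT(u)/(8h^2)\ge1/(8h^2)$.

By the choice of $r$, the number of edges is at most $hm\le2^r\mu/4$. So after step 1, Lemma~\ref{lem:trim} gives $\val(x)\ge\frac34\cdot2^r\mu$. Feasibility of $y$ and \eqref{eq:sums} give
\[
\frac{C(x)}{4^r}\le\sum_{a:\,u_a\ge1}\frac{y(a)^2}{16h^2u_a}\le\sum_a\frac{y(a)}{16h^2}\le\frac\mu4 .
\]
As $\alpha_r=\frac12$, we have $\Psi_r(x)\ge\frac38\mu-\frac14\mu=\mu/8$. Step 2 never lowers the potential, so it ends with $\val(x)-C(x)=\Psi_0(x)\ge\mu/8$.

If $x(a)>u_a\ge1$, then $x(a)-u_a\le x(a)(x(a)-1)/u_a$. Step 3 therefore lowers the entries by at most $C(x)$ in total before it trims. By Lemma~\ref{lem:trim}, the final value is at least $\mu/8\ge\OPT(u)/(64h^2)$.
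\end{proof}

\section{Cheapest Path Blockers}\label{sec:blocker}

Repeating Lemma~\ref{lem:round} gives the subroutine of our main algorithm.

\begin{definition}[Cheapest Path Blocker]
A blocker for $(c,d,u)$ is an integral flow $g$ on cheap paths such that $g(a)\le u_a$ for every arc, and every cheap path has an arc with $g(a)=u_a$.
\end{definition}

\begin{theorem}\label{thm:blocker}
If no $h$-length path costs less than $d$, then one can compute a blocker for $(c,d,u)$ in time $\tO(h^{13})$. In parallel it is returned as a list of at most $hm$ paths.
\end{theorem}
\begin{proof}
Compute a flow $x$ by Lemma~\ref{lem:round} and add it to $g$. Subtract $x(a)$ from each $u_a$, and delete the copies of arcs that reach $u_a=0$. Any flow that is feasible for the new capacities can be added to $x$ within the old ones. So $\OPT(u)$ falls by at least $\val(x)$, which is a $1/(64h^2)$ fraction of it or more. Initially $\OPT(u)\le\nu^2$, so after $O(h^2\log\nu)$ repetitions $\OPT(u)<1$. No source-sink path then remains, and $g$ is a blocker by Lemma~\ref{lem:dag}.

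The height of a node is the remaining length, so the edge values of $g$ are the required CONGEST output. To list paths in parallel, sweep downward while keeping a list of partial paths with integer values. Each used edge out of a source starts one. At an inner node $v$, lay the arriving partial paths side by side on an interval of length $g(v)$, and lay the outgoing edges on the same interval. Cut the partial paths at the boundaries between edges, and extend each piece along its edge. Each cut can be charged to a different edge leaving $v$, so the list never has more than $hm$ entries. Each height needs only sorting and prefix sums on $O(h^2m)$ words, for total time $\tO(h^3)$.
\end{proof}

\section{Computing Length-Constrained Flows and Moving Cuts}\label{sec:queue}

We give arcs of capacity $0$ the weight $w_a=1$ and delete them. Set
\[
N=\lceil5/\eps\rceil,\qquad B=hN,\qquad R=N\big(1+\lceil\log_2(h+1)\rceil\big),\qquad \tau=NR,\qquad k=h(\tau+R)+1 .
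\]
Define a nondecreasing function $p$ on the integers by $p(i)=0$ for $i\le0$ and
\[
p(i+1)=p(i)+1+\lfloor p(i)/N\rfloor\qquad\text{for }i\ge0 .
\]
For $i\ge 0$ the increment is at least $\max\{1,p(i)/N\}$. So $p(N)\ge N$ and $p(i+N)\ge2p(i)$, which gives $p(R)>B$.

Each arc has a queue holding $Q_a$ units. Its \emph{level} is $\lambda_a=\lceil Q_a/U_a\rceil$ and its cost is $c_a=p(\lambda_a+1)\ge1$. Both always refer to the current value of $Q_a$.

\begin{algorithm}[ht]
\caption{Length-Constrained Flows and Moving Cuts from Queues}\label{alg:main}
\begin{algorithmic}
\State Set $Q_a\gets0$ and $W_a\gets0$ for every arc $a$, and $f_j\gets0$ for $j=1,\dots,k$.
\For{each of $\tau$ phases}
  \For{$d=1,\dots,B$}
    \For{$j=1,\dots,k$}
      \State Compute a blocker $g$ for $(c,d,u)$, where $u_a=U_a-f_j(a)$.
      \State \textbf{Route:} $f_j\gets f_j+g$, and $Q_a\gets Q_a+g(a)$ for every $a$.
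    \EndFor
  \EndFor
  \State \textbf{Drain:} for every $a$, set $W_a\gets W_a+p(\lambda_a-1)$ and then $Q_a\gets\max\{0,Q_a-U_a\}$.
\EndFor
\State \Return $f=\dfrac{1}{\tau+R}\sum_jf_j$ and $w=\dfrac{W}{(1-4/N)B\tau}$.
\end{algorithmic}
\end{algorithm}

We first check that Theorem~\ref{thm:blocker} applies whenever Algorithm~\ref{alg:main} calls it.

\begin{lemma}\label{lem:inv}
At all times $Q_a\le RU_a$ and $\sum_jf_j(a)\le(\tau+R)U_a$. In every phase, once the loop over $j$ for a value $d$ has ended, all $h$-length paths cost more than $d$.
\end{lemma}
\begin{proof}
A blocker uses an arc only if $p(\lambda_a+1)\le B<p(R)$, so only if $\lambda_a<R-1$. It adds at most $U_a$ units to the queue. Hence $Q_a\le RU_a$. At most $\tau U_a$ units ever leave the queue, which gives the second bound.

We prove the last claim by induction on $d$. When the loop over $j$ starts, all $h$-length paths cost at least $d$; for $d=1$ this holds because costs are positive. Costs only rise during the loop, so every call meets the hypothesis of Theorem~\ref{thm:blocker}. Suppose that a path $P$ costs $d$ after the loop. Then $P$ was cheap throughout, so for each $j$ some arc $a\in P$ has $f_j(a)=U_a$. As $P$ has at most $h$ arcs and $k>h(\tau+R)$, one arc is saturated by more than $\tau+R$ of the flows $f_j$. This contradicts the second bound.
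\end{proof}

Next we show feasibility and near-optimality.

\begin{lemma}\label{lem:feas}
Each $f_j$ is an integral $h$-length flow, $f$ is an $h$-length flow, and $w$ is a moving cut.
\end{lemma}
\begin{proof}
The choice of $u$ keeps $f_j(a)\le U_a$, and Lemma~\ref{lem:inv} gives $f(a)\le U_a$. Now fix an $h$-length path $P$. Just before a drain, $c(P)>B$ by Lemma~\ref{lem:inv}. Every increment satisfies $p(i+1)-p(i)\le1+p(i)/N$, so $p(\lambda_a-1)\ge c_a-2-2c_a/N$. The drain therefore raises $W(P)$ by at least
\[
(1-2/N)\,c(P)-2h\ge(1-4/N)B .
\]
Summing over the $\tau$ phases gives $w(P)\ge1$.
\end{proof}

\begin{lemma}\label{lem:apx}
$\val(f)\ge(1-\eps)\sum_aU_aw_a$.
\end{lemma}
\begin{proof}
Number the positions in the queue of $a$ as $1,2,\dots$, and let position $t$ be worth $p(\lceil t/U_a\rceil)$. Let $\Phi$ be the total worth of the occupied positions $1,\dots,Q_a$ over all arcs. It starts at $0$ and is never negative.

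Routing $g$ fills $g(a)\le U_a$ new positions of $a$, each worth at most $p(\lambda_a+1)=c_a$. So $\Phi$ rises by at most $\sum_ag(a)c_a=d\val(g)\le B\val(g)$.

If $\lambda_a\ge2$, a drain vacates the last $U_a$ positions of $a$, each worth at least $p(\lambda_a-1)$. If $\lambda_a\le1$, then $p(\lambda_a-1)=0$. In both cases the worth of the queue falls by at least $U_a$ times the increase of $W_a$.

Hence $\sum_aU_aW_a\le B\sum_j\val(f_j)=B(\tau+R)\val(f)$. Since $\tau+R=(1+1/N)\tau$,
\[
\val(f)\ge\frac{1-4/N}{1+1/N}\sum_aU_aw_a\ge(1-5/N)\sum_aU_aw_a\ge(1-\eps)\sum_aU_aw_a.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:main}. By Lemmas~\ref{lem:feas} and~\ref{lem:apx}, its output is a feasible $(1\pm\eps)$-approximate pair. It has the stated form, with $\eta=1/(\tau+R)=\Theta(\eps^2/\log2h)$ and $k=O(h\log(2h)/\eps^2)$.

Levels never exceed $R$, and induction gives $p(i)+N\le N(1+1/N)^i$ for $i\ge0$. So all costs are at most $N\poly(h)$, as Section~\ref{sec:prelim} requires. The updates of $Q$, $W$ and the $f_j$ are local to each arc. Every loop runs a number of times that depends only on $h$, $\eps$ and $\nu$, so no global coordination is needed.

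The algorithm computes $\tau Bk=\tO(h^2/\eps^5)$ blockers. By Theorem~\ref{thm:blocker}, each takes time $\tO(h^{13})$ and, in parallel, contributes at most $hm$ paths. This gives the bounds on the time and on the support.
\end{proof}

\section{Conclusion and Future Work}

We have proved the main theorem of \cite{HHS} with a single deterministic algorithm, and removed its dependence on cycle covers. We did not optimize the exponents. Two questions seem natural.
\begin{enumerate}
\item The $\tO(h^8)$ slots of Lemma~\ref{lem:signs} account for much of the running time. Can the defective colorings of \cite{GhK,FGGKR} replace them without lengthening the proof?
\item Does the chain rounding extend to many commodities, with a parallel time that does not depend on their number, as \cite{HJLSW} achieve for fractional flows?
\end{enumerate}

\end{document}
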